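\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[utf8]{inputenc}

\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Thick}{\mathsf{Thick}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\newcommand{\Db}{\mathsf{D}^{\mathsf b}}
\newcommand{\mo}{\mathsf{mod}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\Gproj}{\mathsf{Gproj}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pf}{\mathcal{P}^{<\infty}}
\newcommand{\op}{{\rm op}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
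\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{section}

\title[Gorenstein projectives and cotorsion pairs over noetherian rings]{Finitely generated Gorenstein projective modules and cotorsion pairs over noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a module-finite algebra over an arbitrary commutative noetherian ring, or a noetherian ring with a dualizing complex. We prove that the finitely generated Gorenstein projective $R$-modules are the left $\Ext^1$-orthogonal class of an explicit thick subcategory, so that they are the left half of a hereditary cotorsion pair. This answers a question of R. Takahashi for all commutative noetherian rings, and removes every hypothesis of Cohen--Macaulay type from a theorem of S. Dey, J. Liu, and X.-S. Lu. We then show that the conclusion is false for noetherian rings in general: it fails for a two-sided artinian ring, and for a noetherian algebra that is finitely generated over a field. As applications, we characterize left weakly Gorenstein noetherian algebras and commutative Gorenstein rings.
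\end{abstract}

\maketitle

\section{Introduction}

Finitely generated Gorenstein projective modules go back to the theory of G-dimension of M. Auslander and M. Bridger \cite{AB}. Over an Iwanaga--Gorenstein ring they can be recognized by the vanishing of $\Ext^{>0}_R(-,R)$. Over other rings this test is too weak, as D. A. Jorgensen and L. M. \c{S}ega \cite{JS} discovered. One may still hope to recognize them by the vanishing of $\Ext$ into a larger class of finitely generated modules. For a commutative noetherian ring $R$, R. Takahashi \cite[Question 4.7]{Takahashi} asked whether this is always possible, that is, whether
\[
\Gproj(R)={}^{\perp_\infty}(\Gproj(R)^{\perp_\infty})
\]
holds in the category $\mo(R)$ of finitely generated modules. He proved it for generically Gorenstein Cohen--Macaulay local rings with a canonical module.

\vskip5pt

A stronger property is that $(\Gproj(R),\Gproj(R)^{\perp_1})$ be a cotorsion pair in $\mo(R)$. Its analogue in the category of all modules is due to A. Beligiannis and I. Reiten \cite{BR} for Artin algebras, and to M. Cort\'es-Izurdiaga and J. \v{S}aroch \cite{CIS} for every ring. For finitely generated modules, the best result known to us is that of S. Dey, J. Liu, and X.-S. Lu \cite[Theorem 1.1]{DLL}; for Artin algebras, compare also F. Mantese and I. Reiten \cite{MR}. It requires $R$ to be a noetherian algebra over a Cohen--Macaulay ring $S$, to be maximal Cohen--Macaulay over $S$, and $S$ to be local or to have a canonical module. Our first theorem shows that none of these conditions on $S$ and on the $S$-module $R$ is needed.

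\begin{theorem}\label{T1} (See \ref{characterization} and \ref{cotorsion})
Let $R$ be a noetherian ring satisfying one of the following conditions.
\begin{enumerate}
\item $R$ is a noetherian algebra over a commutative noetherian ring $S$.
\item $R$ admits a dualizing complex.
\end{enumerate}
Then $(\Gproj(R),\Gproj(R)^{\perp_1})$ is a hereditary cotorsion pair in $\mo(R)$. In particular, Takahashi's question has an affirmative answer for every commutative noetherian ring.
\end{theorem}

The proofs in \cite{DLL} test modules against the canonical module, or against modules of finite injective dimension. A local ring that is not Cohen--Macaulay has no nonzero finitely generated module of finite injective dimension; see \cite[Section 9.6]{BH}. We therefore test against complexes. In case (1), for a maximal ideal $\m$ of $S$, let $I_\m$ be the Matlis dual of the Koszul complex of $R$ on generators of $\m$, and let $W_\m$ be its zeroth syzygy. We prove that
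\[
\Gproj(R)={}^{\perp_1}\Thick(\proj(R)\cup\{W_\m\mid \m\in\operatorname{Max}(S)\}).
\]
This recovers the description in \cite[Theorem 3.6]{DLL}; see Remark \ref{compare}. The same argument gives the corresponding statement for $\Tor$.

\vskip5pt

The complexes $I_\m$ are a classical tool in commutative algebra, and their Cohen--Macaulay version is used in \cite[Lemma 3.13]{DLL}. The detection of total acyclicity by a dualizing complex comes from P. J{\o}rgensen \cite{Jorgensen} and from S. Iyengar and H. Krause \cite{IK}. The thick subcategory generated by the projectives and the injectives of an Artin algebra was studied by A. Beligiannis and H. Krause \cite{BK}. Recently Y. Hua, S.-J. Li, and C. Zhang \cite{HLZ} used \v{C}ech complexes and Matlis duality on a different problem about Gorenstein projective modules over noetherian algebras.

\vskip5pt

In view of Theorem \ref{T1} and of \cite{CIS}, one might expect the cotorsion pair to exist over every noetherian ring. Our second theorem shows that it does not, and that even the weaker equality in Takahashi's question can fail.

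\begin{theorem}\label{T2} (See \ref{failure}, \ref{artinian} and \ref{affine})
There are a noetherian ring $R$ and a cyclic module
\[
M\in{}^{\perp_\infty}(\Gproj(R)^{\perp_\infty})
\]
that is not torsionless. Thus $\Gproj(R)$ is not the left half of any cotorsion pair in $\mo(R)$. The ring $R$ can be chosen to be left and right artinian. It can also be chosen to be a finitely generated algebra over a field.
\end{theorem}

Both examples exploit a ring extension that is finite on one side only. The artinian one uses P. M. Cohn's extensions of division rings \cite{Cohn61,Cohn77}. The other one is explicit and independent of Cohn's theorem.

\vskip5pt

Following C. M. Ringel and P. Zhang \cite{RZ}, one calls $R$ \emph{left weakly Gorenstein} when $\Gproj(R)={}^{\perp_\infty}R$. The next result extends \cite[Theorem 1.2]{DLL} to all noetherian algebras. Over a local base, it decides this property with one module.

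\begin{theorem}\label{T3} (See \ref{weakly})
A noetherian $S$-algebra $R$ is left weakly Gorenstein if and only if, for every maximal ideal $\m$ of $S$, a first syzygy of $W_\m$ belongs to $({}^{\perp_\infty}R)^{\perp_1}$.
\end{theorem}

Let $\Pf(R)$ be the class of modules of finite projective dimension in $\mo(R)$. The following equivalence was obtained for Cohen--Macaulay local rings in \cite[Theorem 1.4]{DLL}. It has no analogue for noncommutative artinian rings; see Proposition \ref{finite pd}.

\begin{theorem}\label{T4} (See \ref{Gorenstein})
A commutative noetherian ring $R$ is Gorenstein if and only if $\Gproj(R)^{\perp_1}=\Pf(R)$, if and only if $(\Gproj(R),\Pf(R))$ is a cotorsion pair.
\end{theorem}

Section 2 fixes notation and collects standard facts. In Section 3 we introduce test sets of complexes and prove Theorem \ref{T1}. Theorems \ref{T3} and \ref{T4} are proved in Section 4. Section 5, which does not depend on Sections 3 and 4, contains the proof of Theorem \ref{T2}.

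\section{Preliminaries}

Noetherian and artinian rings are understood to be so on both sides. The letter $R$ denotes a noetherian ring, and modules are left modules unless stated otherwise. We write $\proj(R)$ for the projective objects of $\mo(R)$, and $(-)^*$ for the $R$-dual on either side. A \emph{noetherian $S$-algebra} is an algebra over a commutative noetherian ring $S$ that is finitely generated as an $S$-module. Complexes are indexed cohomologically, and $P^{\geq a}$, $P^{<a}$, and so on denote brutal truncations.

\begin{chunk}\textbf{Orthogonal classes and cotorsion pairs.}
Let $\mathcal C\subseteq\mo(R)$. The class $\mathcal C^{\perp_1}$ consists of all $Y\in\mo(R)$ with $\Ext^1_R(\mathcal C,Y)=0$, and ${}^{\perp_1}\mathcal C$ of all $M\in\mo(R)$ with $\Ext^1_R(M,\mathcal C)=0$. The class ${}^{\top_1}\mathcal C$ consists of all $N\in\mo(R^\op)$ with $\Tor_1^R(N,\mathcal C)=0$, and $\mathcal N^{\top_1}\subseteq\mo(R)$ is defined symmetrically for $\mathcal N\subseteq\mo(R^\op)$. The index $\infty$ in place of $1$ means vanishing in all positive degrees. A pair $(\mathcal X,\mathcal Y)$ is a \emph{cotorsion pair} if $\mathcal Y=\mathcal X^{\perp_1}$ and $\mathcal X={}^{\perp_1}\mathcal Y$. It is \emph{hereditary} if also $\mathcal Y=\mathcal X^{\perp_\infty}$.
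\end{chunk}

\begin{chunk}\label{GP}\textbf{Gorenstein projective modules.}
A complex $T$ over $\proj(R)$ is \emph{totally acyclic} if $T$ and $T^*$ are both acyclic. The class $\Gproj(R)$ consists of the cokernels of differentials of such complexes. These modules are \emph{torsionless}, that is, they embed in projective modules. If $T$ is acyclic and $G=\Coker(T^{-1}\to T^0)$, then $\Ext^i_R(G,Y)=\h^i\Hom_R(T,Y)$ for $i>0$. Shifting $T$, we see that a module $Y\in\mo(R)$ lies in $\Gproj(R)^{\perp_1}$ if and only if $\Hom_R(T,Y)$ is acyclic for every totally acyclic $T$. Hence $\Gproj(R)^{\perp_1}=\Gproj(R)^{\perp_\infty}$, and this class is closed under syzygies and contains $\Pf(R)$.
\end{chunk}

\begin{chunk}\label{thick}\textbf{Thick subcategories and syzygies of complexes.}
Let $\Db(R)$ be the derived category of complexes with finitely generated total cohomology. We write $\thick(\mathcal S)$ for the thick subcategory of $\Db(R)$ generated by $\mathcal S$. The objects of $\thick(R)$ are called \emph{perfect}. For $\mathcal S\subseteq\mo(R)$, let $\Thick(\mathcal S)$ be the smallest class in $\mo(R)$ that contains $\mathcal S$, is closed under summands, and has the two-out-of-three property for short exact sequences. By H. Krause and G. Stevenson \cite[Theorem 1]{KS}, if $R\in\mathcal S$, then $\thick(\mathcal S)\cap\mo(R)=\Thick(\mathcal S)$.

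\vskip5pt

Let $Y\in\Db(R)$ with $\h^{<0}(Y)=0$. Choose a resolution $P\to Y$ by a bounded above complex over $\proj(R)$, and put $\Omega^n(Y)=\Coker(P^{-n-1}\to P^{-n})$ for $n\geq0$. Then $\Omega^{n+1}(Y)$ is a syzygy of $\Omega^n(Y)$, and there is an exact triangle with perfect first term
\begin{equation}\label{syzygy}
P^{>-n}\longrightarrow Y\longrightarrow\Omega^n(Y)[n]\longrightarrow P^{>-n}[1].
\end{equation}
\end{chunk}

\begin{chunk}\label{functors}\textbf{The functors $h^i(T,-)$.}
Let $T$ be any complex over $\proj(R)$. For a bounded complex $Y$, put
\[
h^i(T,Y)=\h^i\Hom_R(T,Y).
\]
This is the group of homotopy classes of chain maps $T\to Y[i]$. Since the terms of $T$ are projective, $\Hom_R(T,-)$ takes bounded acyclic complexes to acyclic complexes. So the $h^i(T,-)$ induce a cohomological functor on $\Db(R)$. In particular, the objects $Y$ with $h^i(T,Y)=0$ for all $i$ form a thick subcategory. If $T$ is acyclic, it contains every bounded complex of injective modules in $\Db(R)$. If $T^*$ is acyclic, it contains the perfect complexes.
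\end{chunk}

\begin{chunk}\label{splice}\textbf{The complex associated with a module.}
Let $M\in\mo(R)$, and let $P\to M$ and $Q\to M^*$ be resolutions by finitely generated projective modules. Joining $P$ and $Q^*$ along $P^0\to M\to M^{**}\to(Q^0)^*$ gives a complex
\[
T_M\colon\quad\cdots\to P^{-1}\to P^0\to(Q^0)^*\to(Q^{-1})^*\to\cdots
\]
with $P^0$ in degree $0$. It has the following properties.
\begin{enumerate}
\item $\h^i(T_M)=0$ for $i<0$, and $M=\Coker(T_M^{-1}\to T_M^0)$.
\item $h^i(T_M,Y)=\Ext^i_R(M,Y)$ for $i>0$ and $Y\in\mo(R)$.
\item $h^i(T_M,R)=0$ for $i\leq0$.
\end{enumerate}
For (3), note that $T_M^*$ is obtained by joining $Q$ and $P^*$ along $Q^0\twoheadrightarrow M^*\hookrightarrow(P^0)^*$.
\end{chunk}

\begin{chunk}\label{Koszul}\textbf{Koszul complexes and Matlis duality.}
Let $R$ be a noetherian $S$-algebra and $\m$ a maximal ideal of $S$. Let $K=K_\m$ be the Koszul complex over $S$ on a fixed finite generating set of $\m$. It lies in degrees $\leq0$, it is isomorphic to a shift of $\Hom_S(K,S)$, and $\m$ annihilates the cohomology of $K\otimes_SX$ for every complex $X$. If $X$ is a complex of finitely generated $S$-modules, then
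\begin{equation}\label{Nakayama}
\h^i(K\otimes_SX)_\m=0\quad\Longrightarrow\quad\h^i(X)_\m=0.
\end{equation}
Indeed, for $x\in\m$ the module $\h^i(X)/x\h^i(X)$ embeds in the $i$-th cohomology of the cone of $x\colon X\to X$. Now use Nakayama's lemma and induction on the number of generators.

\vskip5pt

Let $(-)^\vee=\Hom_S(-,E_S(S/\m))$, where $E_S(S/\m)$ is the injective envelope. This functor is exact, and it is a duality on the finite length modules supported at $\m$. Put
\[
I_\m=(K\otimes_SR)^\vee,\qquad W_\m=\Omega^0(I_\m).
\]
Here $I_\m$ is a bounded complex of $R$-bimodules in degrees $\geq0$, with cohomology of finite length over $S$, and we regard it as a complex of left modules. Its terms are finite sums of copies of the injective module $R^\vee$. For any complex $T$ over $\proj(R)$, adjunction gives
\begin{equation}\label{adjunction}
h^{-i}(T,I_\m)\cong\h^i(K\otimes_ST)^\vee.
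\end{equation}
Together with \eqref{Nakayama}, this shows that
\begin{equation}\label{detect}
h^{-i}(T,I_\m)=0\quad\Longrightarrow\quad\h^i(T)_\m=0.
\end{equation}
\end{chunk}

\begin{chunk}\label{dualizing}\textbf{Dualizing complexes.}
We use the definition in \cite[3.3.1]{IK}. We say that $R$ \emph{admits a dualizing complex} if there are a right noetherian ring $R'$ and a bounded complex $D$ of $R$-$R'$-bimodules such that:
\begin{enumerate}
\item the terms of $D$ are injective on both sides;
\item the cohomology of $D$ is finitely generated on both sides;
\item the homothety maps $R\to\Hom_{R'^{\op}}(D,D)$ and $R'^{\op}\to\Hom_R(D,D)$ are quasi-isomorphisms.
\end{enumerate}
We shift $D$ so that it lies in degrees $\geq0$. For $X\in\mo(R)$, the complex $\Hom_R(X,D)$ has finitely generated cohomology over $R'^{\op}$, and the biduality map
\[
X\longrightarrow\Hom_{R'^{\op}}(\Hom_R(X,D),D)
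\]
is a quasi-isomorphism. This standard fact follows from the case $X=R$ by taking a free resolution, because $D$ is bounded.
\end{chunk}

\section{Gorenstein projective modules as an orthogonal class}

In this section we prove Theorem \ref{T1}; see Theorem \ref{characterization} and Corollary \ref{cotorsion}. The two cases are treated together by means of the following notion.

\begin{chunk}\label{test}\textbf{Test sets.}
Let $\E\subseteq\Db(R)$ be a set of bounded complexes of injective modules, all lying in degrees $\geq0$. Call $X\in\Db(R)$ \emph{$\E$-approximable} if for every integer $m$ there is an exact triangle
\begin{equation}\label{approx}
Z\to X\to J\to Z[1]\quad\text{with }J\in\thick(\E)\text{ and }\h^{\leq m}(Z)=0.
\end{equation}
We call $\E$ a \emph{test set} if every complex $T$ over $\proj(R)$ satisfies the following.
\begin{enumerate}[(T1)]
\item If $h^0(T,J)=0$ for all $J\in\thick(\E)$ with $\h^{<0}(J)=0$, then $\h^0(T)=0$.
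\item If $h^i(T,Q)=0$ for all $i$ and all $\E$-approximable perfect complexes $Q$, then $T^*$ is acyclic.
\end{enumerate}
Put $\T(\E)=\thick(\{R\}\cup\E)\cap\mo(R)$. This class contains $\proj(R)$ and is closed under syzygies. By \ref{thick},
\[
\T(\E)=\Thick(\proj(R)\cup\{\Omega^0(I)\mid I\in\E\}).
\]
\end{chunk}

\begin{proposition}\label{test algebra}
If $R$ is a noetherian $S$-algebra, then $\E=\{I_\m\mid\m\in\operatorname{Max}(S)\}$ is a test set.
\end{proposition}

\begin{proof}
Condition (T1) follows from \eqref{detect}. For (T2), fix $\m$ and keep the notation of \ref{Koszul}. We claim that the perfect complex $Q_\m=\Hom_S(K,K\otimes_SR)$ is $\E$-approximable.

\vskip5pt

Regard $(K\otimes_SR)^\vee$ as a complex of right $R$-modules, and resolve it by a bounded above complex $F$ of finitely generated free right modules. The cohomology of $K\otimes_SR$ has finite length, so we obtain quasi-isomorphisms of complexes of left modules
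\[
K\otimes_SR\longrightarrow(K\otimes_SR)^{\vee\vee}\longrightarrow F^\vee.
\]
Hence $Q_\m\simeq\Hom_S(K,F^\vee)\cong(K\otimes_SF)^\vee$. For each $m$ there is an exact sequence of complexes
\[
0\to(K\otimes_SF^{<-m})^\vee\to(K\otimes_SF)^\vee\to(K\otimes_SF^{\geq-m})^\vee\to0.
\]
The left term lies in degrees $>m$. The right term belongs to $\thick(I_\m)$, because $F^{\geq-m}$ is a bounded complex of finitely generated free modules. This proves the claim.

\vskip5pt

Now let $T$ satisfy the hypothesis of (T2). Then $\Hom_R(T,Q_\m)$ is acyclic, and it is isomorphic to a shift of $K\otimes_SK\otimes_ST^*$. Two applications of \eqref{Nakayama} give $\h^i(T^*)_\m=0$ for all $i$. As $\m$ is arbitrary, $T^*$ is acyclic.
\end{proof}

\begin{proposition}\label{test dualizing}
If $R$ admits a dualizing complex $D$, then $\E=\{D\}$ is a test set.
\end{proposition}

\begin{proof}
Let $X\in\mo(R)$, and resolve $\Hom_R(X,D)$ by a bounded above complex $F$ of finitely generated free right $R'$-modules. By \ref{dualizing}, $X\simeq\Hom_{R'^{\op}}(F,D)$. The complexes
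\[
Z=\Hom_{R'^{\op}}(F^{<-m},D),\qquad J=\Hom_{R'^{\op}}(F^{\geq-m},D)
\]
fit into a triangle \eqref{approx}. So every module in $\mo(R)$ is $\E$-approximable. Taking $X=R$ gives (T2).

\vskip5pt

For (T1), take $X=\Coker(T^{-1}\to T^0)$ and $m=0$. The long exact cohomology sequence shows that $\h^{<0}(J)=0$ and that $X\to\h^0(J)$ is injective. Since $J$ is a bounded complex of injective modules, $X\to J$ is represented by a chain map. The composite $T\to X\to J$ is injective on $\h^0$. If $h^0(T,J)=0$, it is also null-homotopic, and so $\h^0(T)=0$.
\end{proof}

The next lemma is the main step. It deduces total acyclicity from conditions imposed in half of the degrees.

\begin{lemma}\label{key}
Let $\E$ be a test set and $T$ a complex over $\proj(R)$. Assume that $\h^i(T)=0$ for all $i<0$, and that $h^i(T,Y)=0$ for all $i\leq0$ and all $Y\in\T(\E)$. Then $T$ is totally acyclic.
\end{lemma}

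\begin{proof}
Put $\mathcal D=\thick(\{R\}\cup\E)$. We first show that, for every integer $a$,
\begin{equation}\label{range}
Y\in\mathcal D\text{ and }\h^{<a}(Y)=0\quad\Longrightarrow\quad h^i(T,Y)=0\text{ for all }i\leq a.
\end{equation}
After shifting $Y$ we may assume that $a=0$. Consider the triangle \eqref{syzygy} with $n=0$. Its third term $\Omega^0(Y)$ lies in $\T(\E)$. Its first term is a finite extension of the complexes $P^j[-j]$ with $j>0$, and $h^i(T,P^j[-j])=h^{i-j}(T,P^j)$. For $i\leq0$, the functor $h^i(T,-)$ therefore vanishes on both terms, and so on $Y$.

\vskip5pt

Let $j\geq0$. If $J\in\thick(\E)$ and $\h^{<0}(J)=0$, then $h^0(T[j],J)=h^{-j}(T,J)=0$ by \eqref{range}. Condition (T1), applied to $T[j]$, gives $\h^j(T)=0$. Thus $T$ is acyclic. By \ref{functors}, all the functors $h^i(T,-)$ now vanish on $\thick(\E)$.

\vskip5pt

Let $Q$ be an $\E$-approximable perfect complex, and let $i$ be any integer. Choose a triangle $Z\to Q\to J\to Z[1]$ as in \eqref{approx} with $m=i$. Then $Z\in\mathcal D$, and
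\[
h^i(T,Q)\cong h^i(T,Z)=0
\]
by the previous paragraph and \eqref{range}. By (T2), $T^*$ is acyclic.
\end{proof}

\begin{theorem}\label{characterization}
Let $R$ be a noetherian ring with a test set $\E$. Then
\begin{enumerate}
\item $\Gproj(R)={}^{\perp_\infty}\T(\E)={}^{\perp_1}\T(\E)$;
\item $\Gproj(R^\op)={}^{\top_\infty}\T(\E)={}^{\top_1}\T(\E)$.
\end{enumerate}
This applies to $\T(\E)=\Thick(\proj(R)\cup\{W_\m\mid\m\in\operatorname{Max}(S)\})$ if $R$ is a noetherian $S$-algebra, and to $\T(\E)=\Thick(\proj(R)\cup\{\Omega^0(D)\})$ if $R$ admits a dualizing complex $D$.
\end{theorem}

\begin{proof}
Write $\T=\T(\E)$. If $T$ is totally acyclic and $Y\in\T$, then $T^*\otimes_RY\cong\Hom_R(T,Y)$ is acyclic by \ref{functors}. Every totally acyclic complex of right modules has the form $T^*$. Hence $\Gproj(R)\subseteq{}^{\perp_\infty}\T$ and $\Gproj(R^\op)\subseteq{}^{\top_\infty}\T$.

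\vskip5pt

(1) Let $M\in{}^{\perp_1}\T$, and put $T=T_M$. By \ref{splice} (2), $h^1(T,-)$ vanishes on $\T$. Suppose that $i\leq0$ and that $h^{i+1}(T,-)$ vanishes on $\T$. For $Y\in\T$, choose an exact sequence $0\to Y'\to P\to Y\to0$ with $P\in\proj(R)$. Then $Y'\in\T$, and in the exact sequence
\[
h^i(T,P)\to h^i(T,Y)\to h^{i+1}(T,Y')
\]
the left term is zero by \ref{splice} (3). By descending induction, $h^i(T,-)$ vanishes on $\T$ for all $i\leq0$. Lemma \ref{key} shows that $T$ is totally acyclic, so $M\in\Gproj(R)$.

\vskip5pt

(2) Let $N\in{}^{\top_1}\T$. Since $\T$ is closed under syzygies, $N\in{}^{\top_\infty}\T$. Let $F\to N$ be a resolution by finitely generated projective right modules. Put $T^i=(F^{-i-1})^*$ for $i\geq-1$, and extend this complex to the left by a resolution of $N^*=\Ker(T^{-1}\to T^0)$ over $\proj(R)$. Then $\h^i(T)=0$ for $i<0$, and
\[
h^i(T,Y)\cong\Tor^R_{1-i}(N,Y)=0\quad\text{for }i\leq0\text{ and }Y\in\T.
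\]
By Lemma \ref{key}, $T$ is totally acyclic. So is $T^*$, and $N$ is the cokernel of one of its differentials.

\vskip5pt

The last assertion follows from Propositions \ref{test algebra} and \ref{test dualizing}.
\end{proof}

\begin{corollary}\label{cotorsion}
Let $R$ be a noetherian algebra, or a noetherian ring that admits a dualizing complex. Then
\begin{align*}
\Gproj(R)&={}^{\perp_\infty}(\Gproj(R)^{\perp_\infty})={}^{\perp_1}(\Gproj(R)^{\perp_1}),\\
\Gproj(R^\op)&={}^{\top_\infty}(\Gproj(R^\op)^{\top_\infty})={}^{\top_1}(\Gproj(R^\op)^{\top_1}).
\end{align*}
In particular, $(\Gproj(R),\Gproj(R)^{\perp_1})$ is a hereditary cotorsion pair in $\mo(R)$.
\end{corollary}

\begin{proof}
Choose a test set $\E$. By Theorem \ref{characterization} and \ref{GP}, we have $\T(\E)\subseteq\Gproj(R)^{\perp_1}=\Gproj(R)^{\perp_\infty}$. Hence
\[
\Gproj(R)\subseteq{}^{\perp_\infty}(\Gproj(R)^{\perp_\infty})\subseteq{}^{\perp_1}(\Gproj(R)^{\perp_1})\subseteq{}^{\perp_1}\T(\E)=\Gproj(R).
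\]
The argument for $\Tor$ is the same.
\end{proof}

\begin{remark}\label{compare}
(1) Suppose that $S$ is Cohen--Macaulay with canonical module $\omega$, and that $R$ is maximal Cohen--Macaulay over $S$. Put $R^\dagger=\Hom_S(R,\omega)$. By local duality, $I_\m$ is isomorphic in $\Db(R)$ to a shift of $\Hom_S(K_\m,R^\dagger)$. This gives the first inclusion in
\[
\T(\E)\subseteq\Thick(\proj(R)\cup\{R^\dagger\})\subseteq\Gproj(R)^{\perp_1}.
\]
The second holds because Gorenstein projective $R$-modules are maximal Cohen--Macaulay over $S$. Taking left orthogonals recovers \cite[Theorem 3.6]{DLL}. The $\Tor$ statement of Corollary \ref{cotorsion} extends \cite[Proposition 3.21]{DLL}.

\vskip5pt

(2) The inclusion $\T(\E)\subseteq\Gproj(R)^{\perp_1}$ can be strict. K. Kimura, Y. Mifune, Y. Otake, and R. Takahashi \cite[Theorem 1.4]{KMOT} found commutative artinian local rings with $\Gproj(R)=\proj(R)$ over which $R$ and the dualizing complex do not generate $\Db(R)$. Also, the cotorsion pair need not be complete, even for Artin algebras; see \cite[Remark 3.11]{DLL}.
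\end{remark}

\section{Weakly Gorenstein algebras and Gorenstein rings}

This section contains the proofs of Theorems \ref{T3} and \ref{T4}. Throughout, $\E$ is the test set of Proposition \ref{test algebra}.

\begin{theorem}\label{weakly}
For a noetherian $S$-algebra $R$, the following conditions are equivalent.
\begin{enumerate}
\item $R$ is left weakly Gorenstein.
\item $\T(\E)\subseteq({}^{\perp_\infty}R)^{\perp_\infty}$.
\item $\Omega^1(I_\m)\in({}^{\perp_\infty}R)^{\perp_1}$ for every maximal ideal $\m$ of $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ follows from Theorem \ref{characterization}, and $(2)\Rightarrow(3)$ holds because $\Omega^1(I_\m)\in\T(\E)$.

\vskip5pt

$(3)\Rightarrow(1)$. Let $M\in{}^{\perp_\infty}R$ and $T=T_M$. By \ref{splice}, $T^*$ is acyclic and $\h^{<0}(T)=0$. Let $n\geq0$, and assume that $\h^{<n}(T)=0$. Then $T^{\leq n}$ is, up to a shift, a projective resolution of $C=\Coker(T^{n-1}\to T^n)$, so $C\in{}^{\perp_\infty}R$. The functors $h^i(T,-)$ vanish on perfect complexes. Hence \eqref{syzygy} and (3) give
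\[
h^{-n}(T,I_\m)\cong h^{1-n}(T,\Omega^1(I_\m))=\Ext^1_R(C,\Omega^1(I_\m))=0
\]
for every $\m$. By \eqref{detect}, $\h^n(T)=0$. By induction $T$ is acyclic, and $M\in\Gproj(R)$.
\end{proof}

A commutative noetherian ring is called \emph{Gorenstein} if its localizations at maximal ideals have finite self-injective dimension. Its Krull dimension may be infinite.

\begin{theorem}\label{Gorenstein}
For a commutative noetherian ring $R$, the following conditions are equivalent.
\begin{enumerate}
\item $R$ is Gorenstein.
\item $\Gproj(R)^{\perp_1}=\Pf(R)$.
\item $(\Gproj(R),\Pf(R))$ is a cotorsion pair in $\mo(R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (2) and (3) are equivalent by Corollary \ref{cotorsion}.

\vskip5pt

$(1)\Rightarrow(2)$. Let $Y\in\Gproj(R)^{\perp_1}$. By a theorem of S. Goto \cite{Goto}, every finitely generated module over a Gorenstein ring has finite G-dimension. So $\Omega^n(Y)\in\Gproj(R)$ for some $n$. Since $\Omega^{n+1}(Y)\in\Gproj(R)^{\perp_1}$, we get $\Ext^1_R(\Omega^n(Y),\Omega^{n+1}(Y))=0$. Thus $\Omega^n(Y)$ is projective and $Y\in\Pf(R)$. The other inclusion always holds.

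\vskip5pt

$(2)\Rightarrow(1)$. Take $S=R$, and let $\m$ be a maximal ideal. Then $W_\m\in\Gproj(R)^{\perp_1}=\Pf(R)$, so $I_\m$ is perfect by \eqref{syzygy}. Let $F$ be a resolution of $R/\m$ over $\proj(R)$. As $h^i(F^*,R)=\h^i(F)=0$ for $i\neq0$, we have $h^{-i}(F^*,I_\m)=0$ for $i\gg0$. By \eqref{detect},
\[
\Ext^i_R(R/\m,R)_\m=\h^i(F^*)_\m=0\quad\text{for }i\gg0.
\]
So $R_\m$ has finite self-injective dimension, by \cite[Proposition 3.1.14]{BH}.
\end{proof}

\section{Noetherian rings without the cotorsion pair}

We now prove Theorem \ref{T2}. We attach a triangular matrix ring to a suitable extension $B\subseteq A$, show in Theorem \ref{failure} that it has the required property, and then give two such extensions.

\begin{chunk}\label{setup}\textbf{One-sided finite extensions.}
Let $k$ be a field with a nonzero element $q$ that is not a root of unity. Unadorned tensor products are over $k$. Let $B\subseteq A$ be nonzero noetherian $k$-algebras such that
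\begin{enumerate}[(a)]
\item $A$ is finitely generated as a right $B$-module;
\item no nonzero left $A$-module is finitely generated over $B$.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{quantum}\textbf{The quantum exterior algebra.}
The algebra
\[
\Lambda=k\langle x,y\rangle/(x^2,\ y^2,\ yx+qxy)
\]
is local and self-injective, with basis $1,x,y,xy$. We use its non-periodic resolutions, as did R. Schulz \cite{Schulz}; related examples are in \cite{JS,RZ}. Put $u_i=x+q^iy$ for $i\in\mathbb Z$. Then $u_iu_j=(q^j-q^{i+1})xy$, and both $\Lambda u_i$ and $u_i\Lambda$ have basis $u_i,xy$. Let $F$ be the complex of left modules with $F^i=\Lambda$ and $d^i(a)=au_i$. Each differential has rank $2$, so $F$ is acyclic.

\vskip5pt

The right module $N=\Lambda/u_0\Lambda$ has basis $\bar1,\bar y$, with $\bar1u_i=(q^i-1)\bar y$ and $\bar yu_i=0$. Thus the $i$-th differential of $N\otimes_\Lambda F$ has kernel and image $k\bar y$ when $i\neq0$, and is zero when $i=0$. Therefore
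\begin{equation}\label{gap}
\h^i(N\otimes_\Lambda F)=0\ \text{ for }i<0,\qquad\h^0(N\otimes_\Lambda F)\neq0.
\end{equation}
\end{chunk}

\begin{chunk}\label{ring}\textbf{The ring.}
For the rest of the section, let
\[
R=\begin{pmatrix}A&N\otimes A&N\otimes A\\0&\Lambda\otimes A&\Lambda\otimes A\\0&0&\Lambda\otimes B\end{pmatrix}
\subseteq\begin{pmatrix}k&N&N\\0&\Lambda&\Lambda\\0&0&\Lambda\end{pmatrix}\otimes A.
\]
By (a), $R$ is finitely generated on both sides over its diagonal subring $A\times A\times B$. So $R$ is noetherian. If $A$ and $B$ are artinian, or are finitely generated $k$-algebras, then $R$ has the same property.

\vskip5pt

Let $e_1,e_2,e_3$ be the diagonal idempotents, and let $\varepsilon\in e_2Re_3$ be the matrix with entry $1\otimes1$ in position $(2,3)$. Right multiplication by $\varepsilon$ is an injective map of $R$-$\Lambda$-bimodules $Re_2\to Re_3$. Its cokernel is $\Lambda\otimes B$ as a right $\Lambda$-module.
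\end{chunk}

\begin{lemma}\label{forcing}
Let $X$ be an acyclic complex of finitely generated free $\Lambda$-modules, and let $Y\in\Gproj(R)^{\perp_1}$. Then $\Hom_\Lambda(X,e_2Y)$ and $\Hom_\Lambda(X,e_3Y)$ are acyclic.
\end{lemma}

\begin{proof}
Let $C$ be the cone of the map $Re_2\otimes_\Lambda X\to Re_3\otimes_\Lambda X$ induced by $\varepsilon$. It is a complex over $\proj(R)$. The map is injective with cokernel $X\otimes B$, so $C$ is acyclic. For any $R$-module $V$, adjunction identifies $\Hom_R(C,V)$ with a shift of the cone of
\[
\varepsilon_V\colon\Hom_\Lambda(X,e_3V)\longrightarrow\Hom_\Lambda(X,e_2V).
\]
This map is induced by left multiplication by $\varepsilon$, and it is $B$-linear. The left $\Lambda$-modules $e_2R$ and $e_3R$ are free, hence injective. So the source and the target of $\varepsilon_R$ are acyclic, and $C$ is totally acyclic.

\vskip5pt

By \ref{GP}, $\Hom_R(C,Y)$ is acyclic. Hence $\varepsilon_Y$ induces isomorphisms of left $B$-modules
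\[
\h^i\Hom_\Lambda(X,e_3Y)\cong\h^i\Hom_\Lambda(X,e_2Y).
\]
The left side is finitely generated over $B$, because $e_3Y$ is so and $B$ is noetherian. The action of $B$ on the right side is the restriction of an action of $A$. By (b), both sides are zero.
\end{proof}

\begin{theorem}\label{failure}
The cyclic module $M=Re_2\otimes_\Lambda(\Lambda/\Lambda u_{-1})$ lies in ${}^{\perp_\infty}(\Gproj(R)^{\perp_\infty})$ and is not torsionless. In particular, it lies in ${}^{\perp_1}(\Gproj(R)^{\perp_1})$ but not in $\Gproj(R)$.
\end{theorem}

\begin{proof}
Put $U=Re_2\otimes_\Lambda F$, so that $M=\Coker(U^{-1}\to U^0)$. As a complex of vector spaces, $U$ is the direct sum of $(N\otimes_\Lambda F)\otimes A$ and the acyclic complex $F\otimes A$. By \eqref{gap}, $U^{\leq0}$ is a projective resolution of $M$, and $\h^0(U)\neq0$.

\vskip5pt

Let $Y\in\Gproj(R)^{\perp_\infty}$. By Lemma \ref{forcing}, the complex $\Hom_R(U,Y)\cong\Hom_\Lambda(F,e_2Y)$ is acyclic. Its exactness in positive degrees means that $\Ext^{>0}_R(M,Y)=0$. Its exactness in degree $0$, for $Y=R$, means that every map $M\to R$ factors through $M\to U^1$. The kernel of the latter is $\h^0(U)\neq0$. So $M$ is not torsionless.
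\end{proof}

\begin{example}\label{artinian}
P. M. Cohn constructed division rings $B_0\subseteq A_0$ such that $A_0$ has finite dimension as a right $B_0$-vector space and infinite dimension as a left one; see \cite{Cohn61} and \cite[Chapter 5]{Cohn77}. Let $k_0$ be their prime field and $t$ a central indeterminate. Put
\[
k=k_0(t),\qquad q=t,\qquad B=B_0(\!(t)\!)\subseteq A=A_0(\!(t)\!).
\]
These Laurent series rings are division rings. Comparing coefficients shows that a right basis of $A_0$ over $B_0$ is a right basis of $A$ over $B$. It also shows that elements of $A_0$ that are left independent over $B_0$ remain so over $B$. Every nonzero left $A$-module contains a copy of $A$, so (a) and (b) hold. The resulting ring $R$ is artinian.
\end{example}

For this ring the right orthogonal class is as small as it can be. Thus Theorem \ref{Gorenstein} does not extend to artinian rings.

\begin{proposition}\label{finite pd}
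If $A$ and $B$ are division rings, then $\Gproj(R)^{\perp_1}=\Pf(R)$, although $R$ is not Iwanaga--Gorenstein.
\end{proposition}

\begin{proof}
Let $Y\in\Gproj(R)^{\perp_1}$. Apply Lemma \ref{forcing} to a complete resolution of the simple $\Lambda$-module $k$. This gives $\Ext^1_\Lambda(k,e_iY)=0$ for $i=2,3$. So $e_2Y$ and $e_3Y$ are injective, hence free, over $\Lambda$. Let $\mathfrak r$ be the radical of $\Lambda$. Lifting an $A$-basis of $e_2Y/\mathfrak re_2Y$ gives a $(\Lambda\otimes A)$-linear map $(\Lambda\otimes A)^r\to e_2Y$. It is a map of free $\Lambda$-modules that is bijective modulo $\mathfrak r$, so it is bijective. In the same way, $e_3Y$ is free over $\Lambda\otimes B$.

\vskip5pt

It follows that the factors of the filtration $e_1Y\subseteq(e_1+e_2)Y\subseteq Y$ are direct sums of copies of $Re_1$, of $Re_2/e_1Re_2$, and of $Re_3/Re_2\varepsilon$. Since $e_1Re_2\cong(Re_1)^2$ and $Re_2\varepsilon\cong Re_2$, these modules have projective dimension at most one. So $Y\in\Pf(R)$.

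\vskip5pt

Finally, the complex $U^*$ from the proof of Theorem \ref{failure} is acyclic, while its dual $U$ is not. Hence $R$ has infinite injective dimension as a right module.
\end{proof}

In the second example, $A$ is a ring of the kind introduced by R. Resco and L. W. Small \cite{RS}, and $B$ is an idealizer in the sense of J. C. Robson \cite{Robson}. Steps 1--3 are standard arguments for idealizers, included for completeness.

\begin{example}\label{affine}
Let $p$ be an odd prime. Put
\[
L=\mathbb F_p(t_0,t_1,\ldots),\qquad k=\mathbb F_p(t_0^p,t_1^p,\ldots),\qquad q=t_0^p.
\]
Let $\delta$ be the derivation of $L$ with $\delta(t_i)=t_{i+1}$. Put $L_{-1}=k$ and $L_n=k[t_0,\ldots,t_n]$. These fields have union $L$, and $1,t_n,\ldots,t_n^{p-1}$ is a basis of $L_n$ over $L_{n-1}$. Differentiating an expansion in this basis shows that, for $n\geq0$,
\begin{equation}\label{derivative}
\delta(L_n)\subseteq L_n+t_{n+1}L_n,\qquad\delta(f)\notin L_n\ \text{ for }f\in L_n\setminus L_{n-1}.
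\end{equation}
In particular, $\Ker\delta=k$. Let $A=L[\theta;\delta]$ be the ring of differential operators, in which $\theta f-f\theta=\delta(f)$. It is a left and right principal ideal domain, and it is generated by $t_0$ and $\theta$ as a $k$-algebra. Put
\[
J=\theta A,\qquad B=k\oplus J\subseteq A=L\oplus J.
\]
We check that $B$ is a finitely generated noetherian $k$-algebra and that (a) and (b) hold. The resulting ring $R$ is then a finitely generated noetherian $k$-algebra.

\vskip5pt

\emph{Step 1: condition (a) and finite generation.} For $f\in L\setminus k$, the right ideal $J+fJ$ of $A$ contains the unit $\delta(f)$, so it equals $A$. Hence $A/B$ is a simple right $B$-module. This proves (a), and shows that $A/J$ has length two over $B$. Taking $f=t_0$, we can write $1=a_1j_1+a_2j_2$ with $a_i\in A$ and $j_i\in J$. The space $J$ is spanned by the products $\theta s_1\cdots s_n$ with $n\geq0$ and $s_l\in\{t_0,\theta\}$. Insert the above expression for $1$ after each factor. This shows that $B$ is generated by the finitely many elements $\theta a_i$, $j_it_0a_l$, $j_i\theta a_l$, and $j_i$.

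\vskip5pt

\emph{Step 2: $B$ is right noetherian.} Let $I$ be a right ideal of $B$, so that $IJ\subseteq I\subseteq IA$. The right ideal $IJ$ of $A$ is finitely generated over $A$, hence over $B$. The right ideal $IA$ is generated by finitely many elements of $I$, so $IA/IJ$ is a quotient of a finite sum of copies of $A/J$. It therefore has finite length over $B$, and $I$ is finitely generated.

\vskip5pt

\emph{Step 3: $B$ is left noetherian.} Let $I\neq0$ be a left ideal of $B$, and write $AI=Aa$. Then $Ja=JI\subseteq I$. The left $B$-module $Ja$ is finitely generated, because $J=Ja_1j_1+Ja_2j_2=Bj_1+Bj_2$. The subspace $I\cap J$ has codimension at most one in $I$, and $Ja\subseteq I\cap J\subseteq Aa\cap J$. So it suffices to show that $(Aa\cap J)/Ja$ has finite dimension over $k$. The map $z\mapsto\theta z$ identifies the kernel of $\theta$ on $A/Aa$ with this space. Elements of that kernel which are independent over $k$ are independent over $L$: apply $\theta$ to a shortest relation in which one coefficient is $1$, and use $\Ker\delta=k$. Since $A/Aa$ has finite dimension over $L$, the assertion follows.

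\vskip5pt

\emph{Step 4: condition (b).} Suppose that a nonzero $A$-module $H$ is finitely generated over $B$. Passing to a simple quotient, we may assume that $H=A/Aa$ with $a\neq0$. Then $H=L^r$ with $r\geq1$, and $\theta v=\delta(v)+\Phi v$ for a matrix $\Phi$ with entries in some $L_m$, $m\geq0$. The space $H/\theta H=H/JH$ is finitely generated over $B/J=k$. Let $b$ be the first standard basis vector of $L^r$. The vectors $t_i^2b$ with $i>m$ are then dependent modulo $\theta H$. So there are $v\in H$ and $n>m$ with
\[
\theta v=\sum_{i=m+1}^nc_it_i^2b,\qquad c_i\in k,\quad c_n\neq0.
\]
If $v\in L_{n-1}^r$, then $\theta v\in L_{n-1}^r+t_nL_{n-1}^r$ by \eqref{derivative}. This is impossible, since $c_n\neq0$ and $p>2$. Otherwise $v\in L_s^r\setminus L_{s-1}^r$ for some $s\geq n$. Then $\theta v\notin L_s^r$ by \eqref{derivative}, whereas the right side lies in $L_s^r$. This contradiction proves (b).
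\end{example}

\begin{remark}
By Theorem \ref{characterization}, the rings of Examples \ref{artinian} and \ref{affine} have no test set, and in particular no dualizing complex. We do not know whether Corollary \ref{cotorsion} holds for all noetherian rings that satisfy a polynomial identity.
\end{remark}

\end{document}
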